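# D-stability and global coexistence: they come apart

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question in population dynamics is when local stability of coexistence implies global stability. For Lotka–Volterra systems, Hofbauer and Sigmund conjectured that it suffices for the interaction matrix to be D-stable, which means that the coexistence equilibrium is linearly stable wherever it is placed. We disprove this conjecture for every number of species $n\ge4$. The counterexamples are ordinary communities of two prey and two predators. We exhibit an open family of such communities that are all D-stable. Under weak self-limitation and generic growth rates, we show that they are globally stable only when a codimension-one condition of Volterra holds. On an open set of D-stable systems, an open set of initial states even converges to the boundary. Our approach comes from no-regret learning in games: without self-limitation, predator–prey dynamics preserve volume in the space of cumulative growth rates.

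## 1. Introduction

The Lotka–Volterra equations are the standard model of interacting species. A community is described by a matrix $A$ of interactions and a vector of intrinsic growth rates. The growth rates vary with the environment, so one wants conditions on $A$ alone that guarantee stable coexistence whenever a positive equilibrium exists.

At the linear level the answer is known. The Jacobian at a positive equilibrium $z$ is $\operatorname{diag}(z)A$. The right condition is therefore *D-stability* [1]: the matrix $DA$ should be stable for every positive diagonal $D$. This leaves the nonlinear question:

> *If coexistence is linearly stable in every environment that permits it, does it attract every positive initial state?*

The classical tool for global stability is Volterra's Lyapunov function [7, 16], but it requires a strictly stronger condition on $A$. Hofbauer and Sigmund proposed that the difference does not matter [10, Ch. 15].

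**D-stability conjecture.** *If $A$ is D-stable, then a positive equilibrium of a Lotka–Volterra system with interaction matrix $A$ is globally stable.*

**Our contributions.** We show that the conjecture is false, and that in a natural class of communities it fails generically. Take two prey and two predators. Let $\kappa_B$ be the cross-ratio of the prey's four loss rates and $\kappa_C$ that of the predators' four gain rates, and suppose that both exceed $1$.

> **Informal theorem.** All these communities are D-stable. For weak self-limitation and generic growth rates:
>
> coexistence is globally stable $\iff\kappa_B=\kappa_C$;
>
> $\kappa_B>\kappa_C\implies$ an open set of orbits converges to the boundary.

The main idea comes from Flokas et al. [6]. They observed that regularized learning in games preserves volume in the space of cumulative payoffs, because a player's payoff vector does not depend on that player's own strategy. They deduced that interior equilibria cannot be asymptotically stable, and that the stable sets of entropy-like dynamics must contain a pure strategy profile.

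A predator–prey community without self-limitation has the same structure. Weak self-limitation makes its equilibrium linearly stable in every position (Theorem 1). However, volume preservation forces the nonlinear terms to excite one oscillation whenever they damp the other, and this produces orbits that never converge (Theorem 2). The analogues of the pure profiles then yield convergence to the boundary (Theorem 3), which persists under perturbation in every dimension $n\ge4$ (Corollary 2).

**Related work.** The conjecture holds for two species and for cooperative systems. Its conclusion also holds for all Volterra–Lyapunov stable matrices [7, 10, 16]. See [11, 14] for the role of these matrix conditions in more recent ecology, and [3] for connections between coexistence and Nash equilibria. We know of no earlier counterexample.

In logarithmic coordinates, the conjecture is the Markus–Yamabe problem restricted to Lotka–Volterra fields. The unrestricted problem has a negative answer in dimension three and higher [4], but those examples are not of Lotka–Volterra form.

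Several of our tools are classical. Volume preservation in two-population evolution goes back to Eshel and Akin [5], and Hofbauer [9] studied stability and bifurcations in such systems. For volume-preserving normal forms, see Broer [2]. Invasion cycles among prey and predators appear in [12, 15], and we detect their attraction by the average Lyapunov function method [8, 10]. Our contributions are the proof of D-stability beyond Volterra's condition, a factorization of the Lyapunov coefficients, and the resulting classification.

## 2. Preliminaries

**Notation.** Inequalities, exponentials and squares of vectors are taken entrywise, and $\circ$ is the entrywise product. For $i\in\{1,2\}$, we write $i'$ for the other index.

**The dynamics.** A Lotka–Volterra system on $\mathbb R^n_{\ge0}$ is
$$\dot z_k=z_k(\rho+Az)_k,\qquad k=1,\dots,n.\tag{LV}$$
We call $(\rho+Az)_k$ the *growth rate of species $k$ at $z$*. A positive equilibrium is *globally stable* if it is Lyapunov stable and attracts every positive orbit. The system *loses coexistence* if $\min_kz_k(t)\to0$ exponentially fast for a nonempty open set of positive initial states.

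**Matrix stability.** A matrix $A$ is:

1. *stable* if all its eigenvalues have negative real part;
2. *D-stable* if $DA$ is stable for every positive diagonal matrix $D$;
3. *Volterra–Lyapunov (VL) stable* if $DA+A^\top D$ is negative definite for some positive diagonal $D$.

**Predator–prey communities.** Let $x=(x_1,x_2)$ be prey abundances and $y=(y_1,y_2)$ predator abundances. We study
$$\dot x_i=x_i\big(r_i-\varepsilon x_i-(By)_i\big),\qquad 
\dot y_j=y_j\big(-m_j-\varepsilon y_j+(Cx)_j\big).\tag{PP}$$
This is (LV) with
$$A_\varepsilon=\begin{pmatrix}-\varepsilon I&-B\\ C&-\varepsilon I\end{pmatrix},\qquad \rho=(r,-m).$$
Throughout, **$B$ and $C$ are $2\times2$ matrices with positive entries and positive determinants**. Thus each predator eats both prey, and predator $j$ is relatively specialized on prey $j$.

**Example 2.1 (Volterra).** If $C$ is a positive multiple of $B^\top$, then consumed biomass is converted with the same efficiency in all four encounters. In this case $A_\varepsilon$ is VL-stable for every $\varepsilon>0$.

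**Example 2.2 (An integer counterexample).** Let
$$A=\begin{pmatrix}-1&0&-12&-1\\0&-1&-1&-12\\5&3&-1&0\\3&5&0&-1\end{pmatrix},\qquad \rho=(1,1,-1,-1).$$
This system has the positive equilibrium $\frac1{15}(2,2,1,1)$. We will show that $A$ is D-stable and that the system loses coexistence.

## 3. The basic dichotomy of predator–prey dynamics

### 3.1. Scores vs. abundances

The *score* $s_k=\log z_k$ records the cumulative growth rate of species $k$. In scores, (LV) becomes
$$\dot s=\rho+Ae^s.\tag{3.1}$$
This is the exponential weights dynamics of online learning, without normalization. Its Jacobian is $A\operatorname{diag}(e^s)$. Hence $A$ is D-stable exactly when the Jacobian of (3.1) is stable at every point.

### 3.2. Balanced vs. unbalanced communities

Define
$$\kappa_B=\frac{b_{11}b_{22}}{b_{12}b_{21}},\qquad \kappa_C=\frac{c_{11}c_{22}}{c_{12}c_{21}}.$$
These cross-ratios are unchanged by transposition and by rescaling rows or columns. We call the community *balanced* if $\kappa_B=\kappa_C$. Balanced communities are those of Example 2.1 up to rescaling, and they play the role of zero-sum games. The following fact is classical, and we recall its proof in Appendix A.

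**Proposition 1.** *In a balanced community with $\varepsilon>0$, every positive equilibrium is globally stable.*

Balance is a single equation on eight parameters. The rest of the paper concerns what happens when it fails.

## 4. Stability analysis and results

### 4.1. Local stability

Linearization does not distinguish balanced communities from unbalanced ones.

**Theorem 1.** *For every $\varepsilon>0$, the matrix $A_\varepsilon$ is D-stable, and so is every matrix sufficiently close to it.*

The proof, in Appendix B, excludes imaginary eigenvalues by comparing the arguments of the six terms of a determinant.

### 4.2. Volume preservation

When $\varepsilon=0$, no species affects its own growth rate. The observation of [6] then applies directly.

**Proposition 2.** *For $\varepsilon=0$, the flow of (PP) preserves Lebesgue measure in score space.*

*Proof.* The divergence of (3.1) is $\sum_ka_{kk}e^{s_k}$, which vanishes for $A=A_0$. Apply Liouville's formula. ∎

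### 4.3. Failure of global stability in the interior

Fix $z^*=(x^*,y^*)>0$ and take
$$r=By^*,\qquad m=Cx^*.\tag{4.1}$$
These are exactly the growth rates for which (PP) has a positive equilibrium at $\varepsilon=0$. For small $\varepsilon$ there is then a unique positive equilibrium $z^\varepsilon$, which depends smoothly on $\varepsilon$, and $z^0=z^*$.

Put $\bar B=B\operatorname{diag}(y^*)$ and $\bar C=C\operatorname{diag}(x^*)$. We call $z^*$ *generic* if:

- **(G1)** the ratio of the larger to the smaller eigenvalue of $\bar B\bar C$ is neither $4$ nor $9$;
- **(G2)** neither $\bar B\bar C$ nor $\bar C\bar B$ has equal row sums.

These conditions exclude only the zero set of a nonzero polynomial in $z^*$. For (G1), note that $(\operatorname{tr}\bar B\bar C)^2/\det\bar B\bar C\to\infty$ as $x_1^*\to0$. For (G2), the row sums of $\bar B\bar C$ differ by $\sum_j(b_{1j}-b_{2j})y_j^*(Cx^*)_j$. This is a nonzero polynomial because $\det B\neq0$, and the same reasoning applies to $\bar C\bar B$.

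**Theorem 2.** *Suppose that $\kappa_B\ne\kappa_C$ and that the growth rates are given by (4.1) with $z^*$ generic. There is $K>0$ such that, for all sufficiently small $\varepsilon>0$, some positive orbit of (PP) satisfies*
$$K^{-1}\sqrt\varepsilon\le\|z(t)-z^\varepsilon\|\le K\sqrt\varepsilon\qquad\text{for all }t\ge0.$$

**Corollary 1.** *Fix $B$, $C$ and a generic $z^*$. For all sufficiently small $\varepsilon>0$, the equilibrium $z^\varepsilon$ is globally stable if and only if $\kappa_B=\kappa_C$.*

Here is the idea of the proof. Near the equilibrium there are two oscillatory modes. To leading order, their rescaled squared amplitudes obey
$$J_k'=J_k(-\mu_k+\ell_{k1}J_1+\ell_{k2}J_2),\qquad \mu_k>0.\tag{4.2}$$
In a general system all four $\ell_{kl}$ could be negative, and then both amplitudes would decay. Proposition 2 excludes this, because it forces
$$\ell_{21}=-2\ell_{11},\qquad\ell_{12}=-2\ell_{22}.\tag{4.3}$$
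It follows that (4.2) has a saddle away from the origin whenever $\ell_{11}$ and $\ell_{22}$ are nonzero, whatever their signs. An exact factorization shows that they are nonzero under the hypotheses of the theorem. The details are in Appendix C.

### 4.4. Convergence to the boundary

Theorem 2 already refutes the conjecture, but it does not produce an open set of nonconvergent orbits. For this we look where the results of [6] place attractors, namely at the pure profiles. Here these are the four equilibria $E_{ij}$ at which only prey $i$ and predator $j$ are present. Invasions connect them as better replies do in Matching Pennies:
$$E_{11}\to E_{21}\to E_{22}\to E_{12}\to E_{11}.$$
As $\varepsilon\to0$, the product of the decay rates around this cycle, divided by the product of the invasion rates, tends to $\kappa_B/\kappa_C$.

**Theorem 3.** *Suppose that $\kappa_B>\kappa_C$ and that the growth rates are given by (4.1), with any $z^*>0$. Then (PP) loses coexistence for all sufficiently small $\varepsilon>0$. The system of Example 2.2 also loses coexistence.*

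**Corollary 2.** *For every $n\ge4$ there is a nonempty open set of pairs $(A,\rho)\in\mathbb R^{n\times n}\times\mathbb R^n$ such that $A$ is D-stable, (LV) has a positive equilibrium, and (LV) loses coexistence.*

Both statements are proved in Appendix D.

## 5. Concluding remarks

Linear stability in every environment implies neither global stability nor permanence. In Example 2.2 the full community is robustly D-stable and every proper subcommunity is VL-stable. Even so, an open set of orbits approaches the boundary. In the weakly self-limited communities studied here, Volterra's sufficient condition is generically necessary as well.

Our results leave open the case of three species. We also do not know whether the nonconvergent orbits can have positive measure when $\kappa_B<\kappa_C$.

## Appendix A. Basic properties of the dynamics

*We recall Volterra's argument and then describe the two normal modes.*

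**Lemma A.1** ([7, 16]). *Let $A$ be VL-stable, and let $e\ge0$ be an equilibrium of (LV) with $\rho+Ae\le0$. Then every positive orbit converges to $e$. If $e>0$, it is globally stable.*

*Proof.* Let $D=\operatorname{diag}(d)$ be as in the definition of VL-stability, and put $V(z)=\sum_kd_k(z_k-e_k\log z_k)$. Since $e_k(\rho+Ae)_k=0$ for every $k$,
$$\dot V=(z-e)^\top DA(z-e)+\sum_kd_kz_k(\rho+Ae)_k\le-c\|z-e\|^2$$
for some $c>0$. The function $V$ is bounded below and has bounded sublevel sets. So $z$ and $\dot z$ are bounded and $\int_0^\infty\|z-e\|^2dt<\infty$, which gives $z(t)\to e$. If $e>0$, then $V$ has a strict minimum at $e$, which gives Lyapunov stability. ∎

**Lemma A.2.** *Let $\varepsilon>0$. Every proper principal submatrix of $A_\varepsilon$ is VL-stable. If $\kappa_B=\kappa_C$, so is $A_\varepsilon$.*

*Proof.* It suffices to find positive weights with $d_ib_{ij}=\tilde d_jc_{ji}$ for every prey $i$ and predator $j$ present, since then $DA+A^\top D=-2\varepsilon D$. Such weights always exist when at most one prey or at most one predator is present. With all four species present, they exist when the matrix $(b_{ij}/c_{ji})$ has rank one, that is, when $\kappa_B=\kappa_C$. ∎

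These two lemmas prove Proposition 1.

**Lemma A.3.** *For every $z^*>0$, the matrix $\bar B\bar C$ has eigenvalues $\omega_1^2>\omega_2^2$ with $\omega_1,\omega_2>0$. For each $\omega\in\{\omega_1,\omega_2\}$ there are real vectors with*
$$\bar Bq=\omega p,\quad \bar Cp=\omega q,\quad \tilde p^\top\bar B=\omega\tilde q^\top,\quad\tilde q^\top\bar C=\omega\tilde p^\top,$$
*such that $\pi=\tilde p\circ p$ and $\sigma=\tilde q\circ q$ are positive probability vectors.*

*The matrix $L=A_0\operatorname{diag}(z^*)$ has the simple eigenvalues $\pm\mathrm i\omega_1,\pm\mathrm i\omega_2$. Its right and left eigenvectors for $\mathrm i\omega$ are*
$$w=(p,-\mathrm iq),\qquad \tilde w=\tfrac12(\tilde p,\mathrm i\tilde q),\qquad\text{with }\ \tilde w^\top w=1.$$

*Proof.* Let $M$ be a $2\times2$ matrix with positive entries and positive determinant. Its characteristic polynomial takes the value $-M_{12}M_{21}<0$ at each diagonal entry. So its eigenvalues $\lambda,\lambda'$ are real and distinct, and the diagonal entries lie strictly between them. Both eigenvalues are positive because the trace and determinant are. Consequently, the diagonal of the spectral projection $(M-\lambda'I)/(\lambda-\lambda')$ is a positive probability vector.

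Take right and left eigenvectors $p,\tilde p$ of $\bar B\bar C$ for $\omega^2$, with $\tilde p^\top p=1$. Set $q=\bar Cp/\omega$ and $\tilde q=\bar B^\top\tilde p/\omega$. Then the four relations hold and $\tilde q^\top q=1$. The matrices $p\tilde p^\top$ and $q\tilde q^\top$ are spectral projections of $\bar B\bar C$ and $\bar C\bar B$, and their diagonals are $\pi$ and $\sigma$. The statements about $L=\begin{pmatrix}0&-\bar B\\ \bar C&0\end{pmatrix}$ follow by multiplication. ∎

## Appendix B. Proof of Theorem 1

*We reduce robust D-stability to the nonvanishing of a determinant on a compact set, and then verify this condition.*

**Lemma B.1.** *Suppose that $A$ is stable, and that $\det(\mathrm i\Omega-A_S)\ne0$ for every principal submatrix $A_S$ (including $A$) and every nonnegative diagonal $\Omega$. Then all matrices sufficiently close to $A$ are D-stable.*

*Proof.* We claim that $\det(\mathrm iT-(I-T)A)\neq0$ for every diagonal $T$ with entries in $[0,1]$. To see this, expand along the rows with $T_{kk}=1$ and divide each remaining row by $1-T_{kk}$. What is left is a determinant covered by the hypothesis.

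By compactness, the claim also holds for every $A'$ near $A$, and such an $A'$ is stable. If $DA'$ had an eigenvalue $\mathrm i\tau$ with $\tau\ge0$, then $\det(\mathrm i\tau D^{-1}-A')=0$, which contradicts the claim. So $DA'$ never has an eigenvalue on the imaginary axis. The positive diagonal matrices form a connected set containing $I$, and hence $DA'$ is always stable. ∎

*Proof of Theorem 1.* By Lemma A.3 with $z^*=(1,1,1,1)$, all eigenvalues of $A_\varepsilon=A_0-\varepsilon I$ have real part $-\varepsilon$.

A proper principal submatrix $A_S$ is VL-stable by Lemma A.2, say with weights $D$. If $(\mathrm i\Omega-A_S)v=0$, then $\operatorname{Re}(v^*DA_Sv)=0$, so $v=0$.

It remains to treat the full matrix. Write the diagonal of $\mathrm i\Omega-A_\varepsilon$ as $(u_1,u_2,v_1,v_2)$. These numbers are nonzero and have arguments in $[0,\pi/2)$. With $t_{ij}=b_{ij}c_{ji}$ and $\delta=\det B\det C$,
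$$\det(\mathrm i\Omega-A_\varepsilon)=(u_1u_2v_1v_2+\delta)+(t_{11}u_2v_2+t_{22}u_1v_1)+(t_{12}u_2v_1+t_{21}u_1v_2).\tag{B.1}$$
Expanding $\delta$ gives
$$0<\delta<t_{11}t_{22}+t_{12}t_{21}.\tag{B.2}$$

Let $\Theta\in[0,\pi)$ be half the sum of the four arguments, and let $R=|u_1u_2v_1v_2|$. Multiply (B.1) by $e^{-\mathrm i\Theta}$. The three brackets become
$$P_k=a_ke^{\mathrm i\alpha_k}+a_k'e^{-\mathrm i\alpha_k},\qquad k=0,1,2,$$
where $a_k,a_k'>0$, $\alpha_0=\Theta$, and
$$a_0a_0'=\delta R,\qquad a_1a_1'=t_{11}t_{22}R,\qquad a_2a_2'=t_{12}t_{21}R.$$
For $k=1,2$, both $\Theta+\alpha_k$ and $\Theta-\alpha_k$ have the form $\arg u_i+\arg v_j$, so they lie in $[0,\pi)$. Hence $|\alpha_k|<\pi/2$ and $|\alpha_k|<\pi-\Theta$.

If $\Theta\le\pi/2$, then $P_0+P_1+P_2$ has positive real part, so it is nonzero.

If $\Theta>\pi/2$, define the real-linear functionals
$$\Lambda_\pm(\xi)=\frac{\operatorname{Re}\xi}{|\cos\Theta|}\pm\frac{\operatorname{Im}\xi}{\sin\Theta}.$$
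For $k=1,2$ we have $\cos\alpha_k>|\cos\Theta|$ and $|\sin\alpha_k|<\sin\Theta$. Therefore $\Lambda_\pm(P_k)>0$ and
$$\Lambda_+(P_k)\Lambda_-(P_k)\ge(a_k+a_k')^2-(a_k-a_k')^2=4a_ka_k'.$$
On the other hand, $\Lambda_+(P_0)\Lambda_-(P_0)=4a_0a_0'$. If $P_0=-(P_1+P_2)$, we would obtain
$$4\delta R=\Lambda_+(P_1+P_2)\,\Lambda_-(P_1+P_2)\ge4(t_{11}t_{22}+t_{12}t_{21})R,$$
contrary to (B.2). So the determinant is nonzero, and Lemma B.1 applies. ∎

## Appendix C. Proof of Theorem 2

*We put the dynamics in normal form. Volume preservation determines the cross coefficients, and a direct computation gives the diagonal ones. A connectedness argument then produces the orbit.*

Measure scores from the equilibrium, so that $s=\log z-\log z^\varepsilon$. Then
$$\dot s=L_\varepsilon(e^s-\mathbf 1),\qquad L_\varepsilon=A_0\operatorname{diag}(z^\varepsilon)-\varepsilon\operatorname{diag}(z^\varepsilon).$$
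Let $\lambda_k(\varepsilon)$ be the eigenvalue of $L_\varepsilon$ near $\mathrm i\omega_k$. The first summand of $L_\varepsilon$ has purely imaginary spectrum for all small $\varepsilon$, by Lemma A.3. Its variation therefore contributes nothing to $\operatorname{Re}\lambda_k'(0)$. Using the vectors of mode $k$, first-order perturbation of a simple eigenvalue gives
$$\operatorname{Re}\lambda_k(\varepsilon)=-\varepsilon\mu_k+O(\varepsilon^2),\qquad \mu_k=\tilde w^\top\operatorname{diag}(z^*)w=\tfrac12(\pi^\top x^*+\sigma^\top y^*)>0.$$

By (G1), $\omega_1/\omega_2\notin\{1,2,3\}$. We may therefore use the Poincaré normal form for two pairs of imaginary eigenvalues, up to cubic order [13, Ch. 8]. It provides local coordinates $(\zeta_1,\zeta_2)\in\mathbb C^2$, depending smoothly on $\varepsilon$, in which
$$\dot\zeta_k=\zeta_k\big(\lambda_k(\varepsilon)+g_{k1}(\varepsilon)|\zeta_1|^2+g_{k2}(\varepsilon)|\zeta_2|^2\big)+O(|\zeta|^4).\tag{C.1}$$
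If the field at $\varepsilon=0$ is $Ls+\frac12F_2(s,s)+\frac16F_3(s,s,s)+\cdots$, the diagonal coefficients are
$$g_{kk}(0)=\tfrac12\tilde w^\top\Big[F_3(w,w,\bar w)-2F_2\big(w,L^{-1}F_2(w,\bar w)\big)+F_2\big(\bar w,(2\mathrm i\omega-L)^{-1}F_2(w,w)\big)\Big],\tag{C.2}$$
where $\omega,w,\tilde w$ belong to mode $k$. Put $\ell_{kl}=\operatorname{Re}g_{kl}(0)$.

**Lemma C.1.** *The relations (4.3) hold.*

*Proof.* Let $F$ be the field (C.1) at $\varepsilon=0$. By Proposition 2, it preserves a smooth positive density $e^h$. Thus
$$\operatorname{div}F+F\cdot\nabla h=0.$$
Take the terms of degree two in this identity, and average them over independent rotations of $\zeta_1$ and $\zeta_2$.

Since $F$ has no quadratic terms, the degree-two part of $F\cdot\nabla h$ is the derivative of a quadratic polynomial along a rotation field. Its average is zero. The degree-two part of $\operatorname{div}F=2\operatorname{Re}\sum_k\partial F_k/\partial\zeta_k$ is
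$$2(2\ell_{11}+\ell_{21})|\zeta_1|^2+2(2\ell_{22}+\ell_{12})|\zeta_2|^2.$$
This expression is rotation invariant, so it must vanish. ∎

**Lemma C.2.** *If $\kappa_B\ne\kappa_C$ and $z^*$ is generic, then $\ell_{11}\ne0$ and $\ell_{22}\ne0$.*

*Proof.* Fix a mode $k$, and use the notation of Lemma A.3.

*Step 1: a real formula.* For our field, $F_2(a,b)=L(a\circ b)$ and $F_3(a,b,c)=L(a\circ b\circ c)$. Since $\tilde w^\top L=\mathrm i\omega\tilde w^\top$, formula (C.2) becomes
$$g_{kk}(0)=\frac{\mathrm i\omega}2\Big[-(\tilde w\circ w)^\top(w\circ\bar w)+(\tilde w\circ\bar w)^\top(2\mathrm i\omega-L)^{-1}Lw^2\Big].$$
The first term in the bracket is real, so it does not contribute to $\ell_{kk}$. For the second term, use
$$\tilde w\circ\bar w=\tfrac12(\pi,-\sigma),\qquad Lw^2=(\bar Bq^2,\bar Cp^2),\qquad \operatorname{Im}(2\mathrm i\omega-L)^{-1}=-2\omega(4\omega^2+L^2)^{-1}.$$
As $L^2=-\operatorname{diag}(\bar B\bar C,\bar C\bar B)$, we get
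$$\ell_{kk}=\frac{\omega^2}2\Big[\pi^\top(4\omega^2-\bar B\bar C)^{-1}\bar Bq^2-\sigma^\top(4\omega^2-\bar C\bar B)^{-1}\bar Cp^2\Big].\tag{C.3}$$

*Step 2: factorization.* The entries of $p$ and $q$ are nonzero because $\pi,\sigma>0$. Define
$$\hat B=\omega^{-1}\operatorname{diag}(p)^{-1}\bar B\operatorname{diag}(q),\qquad \hat C=\omega^{-1}\operatorname{diag}(q)^{-1}\bar C\operatorname{diag}(p).$$
Both matrices have unit row sums, and $\pi^\top\hat B=\sigma^\top$, $\sigma^\top\hat C=\pi^\top$. Put $\beta=\det\hat B$ and $\gamma=\det\hat C$. Then $\beta\gamma=\omega_{k'}^2/\omega_k^2\ne4$ by (G1).

Let $f=(4-\hat B\hat C)^{-1}\hat Bq$. The first term in the bracket of (C.3) equals $\omega^{-1}\sum_i\pi_ip_if_i$. A $2\times2$ matrix with unit row sums multiplies the difference of the two coordinates of a vector by its determinant. Together with $\pi^\top\hat B\hat C=\pi^\top$, this gives
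$$f_1-f_2=\frac{\beta(q_1-q_2)}{4-\beta\gamma},\qquad \pi^\top f=\frac{\sigma^\top q}3.$$
We now apply the identity
$$\sum_i\pi_ip_if_i=(\pi^\top p)(\pi^\top f)+\pi_1\pi_2(p_1-p_2)(f_1-f_2),$$
and treat the second term of (C.3) symmetrically. The two products of means both equal $(\pi^\top p)(\sigma^\top q)/3$, so they cancel. This leaves
$$\ell_{kk}=\frac{\omega\,(p_1-p_2)(q_1-q_2)\,(\pi_1\pi_2\beta-\sigma_1\sigma_2\gamma)}{2(4-\beta\gamma)}.\tag{C.4}$$

*Step 3: no factor vanishes.* The vectors $p$ and $q$ are eigenvectors of $\bar B\bar C$ and $\bar C\bar B$. So (G2) gives $p_1\ne p_2$ and $q_1\ne q_2$.

The last factor in the numerator of (C.4) is $\det M-\det N$, where
$$M=\operatorname{diag}(\pi)\hat B,\qquad N=(\operatorname{diag}(\sigma)\hat C)^\top.$$
Both matrices have row sums $\pi$ and column sums $\sigma$. Any such matrix $X$ is determined by $X_{11}$, and it satisfies $\det X=X_{11}-\pi_1\sigma_1$. Thus $\det M=\det N$ would imply $M=N$. This is impossible, because the cross-ratios of $M$ and $N$ are $\kappa_B$ and $\kappa_C$. ∎

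*Proof of Theorem 2.* Put $J_k=|\zeta_k|^2/\varepsilon$, and let a prime denote differentiation with respect to $2\varepsilon t$. By (C.1) and Lemma C.1,
$$\begin{aligned}
J_1'&=J_1(-\mu_1+\ell_{11}J_1-2\ell_{22}J_2)+O(\sqrt\varepsilon),\\
J_2'&=J_2(-\mu_2-2\ell_{11}J_1+\ell_{22}J_2)+O(\sqrt\varepsilon).
\end{aligned}\tag{C.5}$$
The errors are uniform in the phases of $\zeta$ as long as $J$ is bounded.

We first show that the system without the error terms has a hyperbolic saddle $J^*\ne0$ with $J^*\geq 0$. By Lemma C.2, there are two cases.

1. *Some $\ell_{kk}$ is positive*, say $\ell_{11}$. Take $J^*=(\mu_1/\ell_{11},0)$. The eigenvalues are $\mu_1$ and $-2\mu_1-\mu_2$, and the unstable direction is the $J_1$-axis.

2. *Both $\ell_{kk}$ are negative.* Take
$$J^*=\Big(\frac{\mu_1+2\mu_2}{3|\ell_{11}|},\ \frac{2\mu_1+\mu_2}{3|\ell_{22}|}\Big).$$
The Jacobian has determinant $-3\ell_{11}\ell_{22}J_1^*J_2^*<0$.

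Choose affine coordinates $(a,b)$ centered at $J^*$, along the unstable and stable eigendirections respectively. For small $h>0$, the square $Q=\{|a|,|b|\le h\}$ has the following properties:

- it does not contain $J=0$;
- its segment $\{b=0\}$ lies in the quadrant $J\ge0$;
- $aa'>0$ on the sides $|a|=h$, and $bb'<0$ on the sides $|b|=h$.

Fix such an $h$. By compactness, the last property also holds for the full system (C.5) when $\varepsilon$ is small.

Consider the initial states $\zeta_k=\sqrt{\varepsilon J_k}$, with $J$ on the segment $\{b=0\}$. While their amplitudes remain in $Q$, they cannot reach $|b|=h$. They can therefore leave only by crossing $a=h$ or $a=-h$, and such a crossing is transversal. The initial states that first leave through these two sides form disjoint, relatively open subsets of the segment, each containing an endpoint. Since the segment is connected, some initial state belongs to neither subset.

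The corresponding orbit has $J(t)\in Q$ for all $t\ge0$. Hence $|\zeta(t)|$ stays between two fixed positive multiples of $\sqrt\varepsilon$. The coordinate changes are uniformly bi-Lipschitz near the equilibrium, so the same holds for $\|z(t)-z^\varepsilon\|$. ∎

Corollary 1 follows from Theorem 2 and Proposition 1.

## Appendix D. Proofs of Theorem 3 and Corollary 2

*Boundary orbits near the four pure states converge to one of them. We use this to show that a weighted product of abundances decays along all nearby positive orbits.*

Consider (LV) with $n\ge4$, and call the first four species $x_1,x_2,y_1,y_2$.

**Lemma D.1.** *Assume the following.*

1. *Deleting any one of the first four species from $A$ leaves a VL-stable matrix.*
2. *For all $i,j\in\{1,2\}$ there is an equilibrium $E_{ij}$ at which exactly $x_i$, $y_j$ and the species $5,\dots,n$ are present.*
3. *The absent predator has negative growth rate at $E_{11}$ and $E_{22}$. The absent prey has negative growth rate at $E_{12}$ and $E_{21}$.*
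4. *There are $\theta_1,\dots,\theta_4>0$ such that $\Psi(z)=\sum_{k\le4}\theta_k(\rho+Az)_k$ is negative at all four $E_{ij}$.*

*Then (LV) loses coexistence. Moreover, these assumptions define an open set of pairs $(A,\rho)$.*

*Proof.* Let $P(z)=\prod_{k\le4}z_k^{\theta_k}$, so that $\frac d{dt}\log P=\Psi$ along positive orbits. Let $N$ be the union of small closed balls in $\mathbb R^n_{\ge0}$ around the $E_{ij}$. Choose them so small that every species present at the center of a ball is present throughout that ball.

Take $\xi\in N$ with $P(\xi)=0$. Among the first four species, its support is $\{x_i,y_j\}$, $\{x_i,y_1,y_2\}$ or $\{x_1,x_2,y_j\}$ for some $i,j$. Principal submatrices of VL-stable matrices are VL-stable. So Lemma A.1 applies on the support of $\xi$, and by assumption 3 the orbit converges to $E_{ij}$, $E_{ii}$ or $E_{j'j}$, respectively.

By assumption 4, there is therefore a time $T\ge1$ such that
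$$z(T)\in\operatorname{int}N\qquad\text{and}\qquad\int_0^T\Psi(z(t))\,dt<-1,\tag{D.1}$$
where the interior is relative to $\mathbb R^n_{\ge0}$. By continuous dependence, (D.1) holds with the same $T$ on a compact neighborhood of $\xi$. The interiors of finitely many such neighborhoods cover $N\cap\{P=0\}$. They therefore cover $N\cap\{P\le\eta\}$ for some $\eta>0$. Let $T_{\max}$ be the largest of the corresponding times.

Every positive orbit starting in $N\cap\{P\le\eta\}$ now returns to this set after a time in $[1,T_{\max}]$, with $P$ multiplied by at most $e^{-1}$. Between returns it stays in a fixed compact set, on which $\Psi$ is bounded. Iterating gives
$$P(z(t))=O(e^{-t/T_{\max}}).$$
Hence $\min_kz_k(t)\to0$ exponentially fast. The set of these initial states has nonempty interior.

Finally, VL-stability is an open condition. Each $E_{ij}$ solves a nonsingular linear system on its support, so it varies continuously with $(A,\rho)$. The remaining assumptions are strict inequalities. This proves openness. ∎

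*Proof of Theorem 3.* Assumption 1 holds for every $\varepsilon>0$ by Lemma A.2.

At $\varepsilon=0$, the equilibrium $E_{ij}$ has $x_i=m_j/c_{ji}$ and $y_j=r_i/b_{ij}$. By (4.1), the absent species grow and decay at the following positive rates.

| $k$ | State | Invading species and rate $e_k$ | Decaying species and rate $d_k$ |
|---|---|---|---|
| 1 | $E_{11}$ | $x_2$: $\ y_2^*\det B/b_{11}$ | $y_2$: $\ x_2^*\det C/c_{11}$ |
| 2 | $E_{21}$ | $y_2$: $\ x_1^*\det C/c_{12}$ | $x_1$: $\ y_2^*\det B/b_{21}$ |
| 3 | $E_{22}$ | $x_1$: $\ y_1^*\det B/b_{22}$ | $y_1$: $\ x_1^*\det C/c_{22}$ |
| 4 | $E_{12}$ | $y_1$: $\ x_2^*\det C/c_{21}$ | $x_2$: $\ y_1^*\det B/b_{12}$ |

This gives assumptions 2 and 3 at $\varepsilon=0$. Moreover,
$$\frac{d_1d_2d_3d_4}{e_1e_2e_3e_4}=\frac{\kappa_B}{\kappa_C}>1.$$
Let $\nu=(\kappa_B/\kappa_C)^{1/4}$. Give the invader of row $k$ the weight $\vartheta_k$, where $\vartheta_1=1$ and $\vartheta_{k+1}=\nu\vartheta_ke_k/d_k$. Then $\vartheta_5=\vartheta_1$, so the definition is consistent around the cycle.

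The species that decays in row $k$ is the invader of the next row, and the species present have zero growth rate. Hence, at the state in row $k$,
$$\Psi=\vartheta_ke_k-\vartheta_{k+1}d_k=(1-\nu)\vartheta_ke_k<0.$$
This is assumption 4. The $E_{ij}$ depend continuously on $\varepsilon$, so assumptions 2–4 persist for small $\varepsilon>0$. Lemma D.1 now applies.

In Example 2.2, assumption 1 again follows from Lemma A.2. The remaining data are as follows.

| States | Present prey and predator | Growth of absent prey | Growth of absent predator |
|---|---|---|---|
| $E_{11},E_{22}$ | $(13/61,\ 4/61)$ | $57/61$ | $-22/61$ |
| $E_{12},E_{21}$ | $(1/2,\ 1/2)$ | $-5$ | $3/2$ |

With $\theta=(1,1,3,3)$, the values of $\Psi$ are $-9/61$ and $-1/2$. So Lemma D.1 applies here too. ∎

*Proof of Corollary 2.* Extend Example 2.2 by $n-4$ uncoupled species obeying $\dot z_k=z_k(1-z_k)$. The extended system has a positive equilibrium and satisfies the assumptions of Lemma D.1.

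Its matrix is stable. It also satisfies the determinant hypothesis of Lemma B.1, because the added species only contribute nonzero factors $1+\mathrm i\Omega_{kk}$. Hence all nearby matrices are D-stable. The positive equilibrium persists under small changes of $(A,\rho)$ because $A$ is nonsingular, and the loss of coexistence persists by Lemma D.1. ∎
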